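\documentclass{article}

\usepackage{amsmath,amssymb,mathrsfs,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{convention}[thm]{Convention}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of the quasi-isometry invariance\\ of commensurizer subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vavrichek showed that quasi-isometries between one-ended, finitely presented groups coarsely preserve the commensurizer of any two-ended subgroup with three or more coends. We give a short, self-contained proof, and we determine what the resulting bound must depend on.
\end{abstract}

\section{Introduction}

A quasi-isometry between finitely generated groups usually has no regard for subgroups. Already in $\Z^2$, a rotation can carry a cyclic subgroup to a set that is not within finite Hausdorff distance of any subgroup. Building on work of Papasoglu \cite{Pap}, Vavrichek \cite{Vav} found two kinds of subgroups of one-ended, finitely presented groups for which this cannot happen: two-ended subgroups with at least three coends, and their commensurizers.

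\begin{defn}
Two subgroups are {\em commensurable} if their intersection has finite index in each. For $H\leq G$, the elements $g\in G$ for which $gHg^{-1}$ is commensurable with $H$ form the {\em commensurizer} $\Comm_G(H)$.
\end{defn}

Our purpose is to give an elementary proof of her theorem, in the following form. Hausdorff distance is written $d_{Haus}$.

\medskip
\noindent{\bf Theorem \ref{main}.} {\it
Let $G$ and $G'$ be one-ended, finitely presented groups, and let $H\leq G$ be two-ended with $n$ coends, where $3\leq n\leq\infty$. For every $(\Lambda,K)$ quasi-isometry $f\co G\to G'$ there is a two-ended subgroup $H'\leq G'$ with $n$ coends such that $d_{Haus}(f(H),H')<\infty$ and
$$d_{Haus}\big(f(\Comm_G(H)),\Comm_{G'}(H')\big)<y+d(1,f(1)),$$
where $y=y(G,G',H,\Lambda,K)$ does not depend on $f$.}
\medskip

In \cite[Theorem 4.4]{Vav} the bound is written as a constant $y(G,H,\Lambda,K)$, although the constant produced by the argument there also depends on $G'$ and $H'$. Taken literally, that list of variables is too short. We show in the appendix that the statement becomes false if either the term $d(1,f(1))$ or the dependence on $G'$ is removed. The appendix plays no part in the proof of the theorem.

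The proof in \cite{Vav} develops a theory of quasi-lines and their complementary components. It then uses Papasoglu's theorem that 3-parting quasi-lines do not cross, his construction of a cyclic subgroup near a quasi-line, and a finiteness lemma for families of noncrossing quasi-lines. Vavrichek extended this method in \cite{Vav2}, with noncrossing as a hypothesis.

A second approach is cohomological. In an unpublished manuscript, Kleiner associated to a compactly supported cohomology class its {\em mobility set}, which records where the class can be represented with small support, and he related this set to the stabilizer of the class. He also announced a new proof of Papasoglu's theorem on splittings by means of $H^2(G;\Z_2G)$. We know his manuscript only through the account given by Margolis \cite[Section 6]{Mar1}. Margolis combined mobility sets with coarse Poincar\'e duality spaces, a coarse Mayer--Vietoris sequence and a theory of essential components. In this way he obtained noncrossing, and the subgroup $H'$, in all dimensions. He treated the case $\Comm_G(H)=G$ further in \cite{Mar2}.

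These are the works closest to ours. We take mobility sets and Lemma \ref{stab} from Kleiner, and from Margolis we take the idea that three complementary components confine a class. Two things shorten the argument. First, we use separation only in $G$, around the subgroup $H$ itself. There the action of a cyclic group shows directly that $H$ is commensurable with the stabilizer of one explicit class (Proposition \ref{key}), so we never have to study how an arbitrary quasi-line separates. Second, the pigeonhole argument that finds $H'$ also finds its commensurizer (Proposition \ref{comm}), so no noncrossing theorem is needed. We use no result of the papers above.

\section{Basic facts about mobility sets in finitely presented groups}\label{basic}

This section shows that quasi-isometries coarsely preserve the stabilizers of certain cohomology classes. We begin with notation.

\begin{convention}
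The groups $G$ and $G'$ have fixed finite presentations and carry the associated left-invariant word metrics. Paths, chains and cochains are taken in the Cayley complex, with coefficients in the field $\F_3$.
\end{convention}

A cell {\em meets} a set $A\subset G$ if one of its vertices is in $A$, and {\em lies in} $A$ if all of them are. The {\em components} of $A$ are those of the subgraph that it spans. We write $N_r(A)$ for the closed $r$-neighborhood of $A$ in $G$. We write $A\prec B$ if $A\subset N_r(B)$ for some $r$, and $A\sim B$ if $A\prec B$ and $B\prec A$. Since $d_{Haus}(A,Ag)\leq d(1,g)$ and balls are finite, for a subgroup $H$ we have $A\prec H$ exactly when finitely many cosets $Hg$ cover $A$.

A $(\Lambda,K)$ {\em quasi-isometry} $f\co G\to G'$ is a map with $N_K(f(G))=G'$ and
$$\Lambda^{-1}d(v,w)-K\leq d(f(v),f(w))\leq\Lambda d(v,w)+K$$
for all $v,w$. (A quasi-isometry of Cayley graphs gives such a map after rounding to vertices.) We always choose a quasi-inverse $\bar f\co G'\to G$ and a constant $\lambda=\lambda(\Lambda,K)$ such that $f$ and $\bar f$ are $\lambda$-Lipschitz, and $\bar ff$ and $f\bar f$ move points by at most $\lambda$. We extend $f$ and $\bar f$ to paths by sending each edge to a geodesic.

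\begin{defn}
Consider the $1$-cochains $\omega$ for which $\delta\omega$ has finite support. Identify two of them if they differ by $\beta+\delta u$, where $\beta$ has finite support and $u\co G\to\F_3$ is arbitrary. We call the equivalence classes simply {\em classes} of $G$.

The {\em mobility set} $M_r(\xi)$ of a class $\xi$ is the set of $x\in G$ such that, for some $\omega\in\xi$, the support of $\delta\omega$ lies in $N_r(x)$.
\end{defn}

The classes form $H^2(G;\F_3G)$, but we shall not need this. The group $G$ acts on them, with $M_r(g\xi)=gM_r(\xi)$, and we write $G_\xi$ for the stabilizer of $\xi$. Put
$$V_r(G)=\{\xi : 1\in M_r(\xi)\}.$$
Every class belongs to $V_r(G)$ for all large $r$. The Cayley complex is simply connected, so $\delta\omega$ determines the class of $\omega$. Only finitely many $2$-cochains are supported in $N_r(1)$, and therefore {\em $V_r(G)$ is finite}.

\begin{lem}\label{stab}
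If $M_r(\xi)$ is nonempty, then $M_r(\xi)\sim G_\xi$.
\end{lem}

\begin{proof}
The set $M_r(\xi)$ is the preimage of the finite set $V_r(G)$ under the map $x\mapsto x^{-1}\xi$, whose nonempty fibers are the cosets $G_\xi x$.
\end{proof}

The next lemma is the familiar quasi-isometry invariance of cohomology with group ring coefficients (see \cite{Ger}), with attention paid to supports.

\begin{lem}\label{transport}
A quasi-isometry $f\co G\to G'$ induces a map $f_*$ from classes of $G$ to classes of $G'$ such that, for all $\xi$ and $r$,
$$f(M_r(\xi))\subset M_{r'}(f_*\xi)\qquad\text{and}\qquad f(G_\xi)\sim G'_{f_*\xi},$$
where $r'=r'(G,G',\lambda,r)$.
\end{lem}

\begin{proof}
Up to translation, $G$ has finitely many loops of length at most $\ell$. So there is $\rho(\ell)$ such that each of these loops bounds a $2$-chain in the $\rho(\ell)$-neighborhood of any one of its vertices. Thus, if $\delta\omega$ is supported in $N_r(x)$, then
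\begin{equation}\label{short}
\text{each loop $\gamma$ of length at most $\ell$ with $\omega(\gamma)\neq0$ lies in $N_{r+\rho(\ell)}(x)$.}
\end{equation}
Define $(f_*\omega)(e)=\omega(\bar fe)$ for each edge $e$ of $G'$. The map $\bar f$ sends boundaries of $2$-cells to loops of bounded length, say at most $\ell$. By (\ref{short}), $\delta f_*\omega$ is supported in $N_{r'}(f(x))$, where $r'=\lambda(r+\rho(\ell)+1)$. Also $f_*$ is linear, and it preserves coboundaries and finiteness of support. So it is defined on classes, and the first assertion holds.

We claim that $\bar f_*f_*\xi=\xi$. Let $\omega\in\xi$, and for $v\in G$ let $u(v)$ be the value of $\omega$ on a chosen geodesic from $v$ to $\bar ff(v)$. For an edge $e$, the quantity $\omega(e)+\delta u(e)-\omega(\bar ffe)$ is the value of $\omega$ on a loop through $e$ of length at most $(\lambda+1)^2$. By (\ref{short}) it is zero for all but finitely many $e$, which proves the claim.

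The first assertion and Lemma \ref{stab} give $f(G_\xi)\prec G'_{f_*\xi}$. Applied to $\bar f$ and $f_*\xi$, they give $\bar f(G'_{f_*\xi})\prec G_\xi$. The second assertion follows.
\end{proof}

\section{The invariance of two-ended subgroups with three or more coends}

Here we show that a two-ended subgroup with at least three coends is a finite Hausdorff distance from the stabilizer of a class. Lemma \ref{transport} will then carry it to a subgroup of $G'$.

For $B\subset G$, let $\partial B$ be the set of endpoints of the edges joining $B$ to $G-B$. Given $H\leq G$, the sets $B$ with $\partial B\prec H$ form an $\F_2$-vector space under symmetric difference. The number of {\em coends} of $H$ is the Kropholler--Roller invariant \cite{KR}
$$\tilde e(G,H)=\dim_{\F_2}\big(\{B:\partial B\prec H\}\,/\,\{B:B\prec H\}\big).$$
A component $A$ of $G-N_R(H)$ is {\em shallow} if $A\prec H$, and {\em deep} otherwise.

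\begin{lem}\label{deep}
Let $G$ be one-ended, let $Z\leq G$ be infinite cyclic, and let $R\geq0$.
\begin{enumerate}
\item The shallow components of $G-N_R(Z)$ all lie in a single $N_S(Z)$.
\item Each deep component is preserved by a nontrivial element of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The oriented edges leaving $N_R(Z)$ fall into finitely many $Z$-orbits. Every component is entered by such an edge, so there are finitely many orbits of components. This gives (1). A deep component is infinite and has infinite complement. As $G$ is one-ended, infinitely many of these edges enter it. Two of them are in the same orbit, which gives (2).
\end{proof}

The following proposition contains all the geometry in the proof. We take a function with different values on three deep components, and keep only half of its coboundary.

\begin{prop}\label{key}
Let $G$ be one-ended and finitely presented, and let $H\leq G$ be two-ended with $\tilde e(G,H)\geq3$. Then $G_\xi\sim H$ for some class $\xi$.
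\end{prop}

\begin{proof}
Let $Z=\langle t\rangle$ have finite index in $H$, and let $m$ bound the lengths of the relators of $G$. Choose $R$ so that $N_R(Z)$ is connected and contains $\partial B$ for three sets $B$ that are independent in the space defining $\tilde e(G,H)$. By Lemma \ref{deep}(1), each of the three is equivalent to a union of deep components of $G-N_R(Z)$. Hence there are three distinct deep components $A_0,A_1,A_2$.

Let $c\co G\to\F_3$ equal $i$ on $A_i$, and $0$ elsewhere. Then $\delta c$ vanishes on the edges that miss $N_R(Z)$. For $k\in\Z$ put
$$L_k^+=N_R(\{t^p:p\geq k\}),\qquad L_k^-=N_R(\{t^p:p<k\}).$$
Let $\omega_k$ equal $\delta c$ on the edges that meet $L_k^+$, and $0$ on the others. Thus
\begin{equation}\label{half}
\omega_k=0\ \text{ on edges missing }L_k^+,\qquad \omega_k=\delta c\ \text{ on edges missing }L_k^-.
\end{equation}
It follows that every $2$-cell in the support of $\delta\omega_k$ meets both $L_k^+$ and $L_k^-$. For $k=0$, only finitely many cells meet both sets, because only finitely many pairs $p<0\leq q$ satisfy $d(t^p,t^q)\leq2R+m$. Let $N_r(1)$ contain these cells. By translation, $\delta\omega_k$ is supported in $N_r(t^k)$ for every $k$. Each difference $\omega_k-\omega_0$ has finite support, so the $\omega_k$ all represent one class $\xi$, and
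$$Z\subset M_r(\xi).$$
By Lemma \ref{stab}, it remains to prove that $M_r(\xi)\prec Z$.

The $1$-chains in $N_{R+m}(Z)$ form a finitely generated module over the Noetherian ring $\F_3[t,t^{-1}]$, so the submodule of cycles is finitely generated. Filling each generator, we find $R_1\geq R$ such that
\begin{equation}\label{fill}
\text{every $1$-cycle in $N_{R+m}(Z)$ bounds a $2$-chain in $N_{R_1}(Z)$.}
\end{equation}
Suppose that $x\in M_r(\xi)$ and $d(x,Z)>R_1+r$. Then there is a cochain $\theta=\omega_0+\beta$, with $\beta$ of finite support, such that $\delta\theta$ is supported in $N_r(x)$. This ball misses $N_{R_1}(Z)$, and so it lies in a single component $U$ of $G-N_R(Z)$.

We claim that {\em $\theta$ vanishes on every loop $\gamma$ that misses $U$}. Write $\gamma=\partial E_1+\partial E_2$, where the cells of the $2$-chain $E_1$ meet $U$ and those of $E_2$ do not. Then $\theta(\partial E_2)=\delta\theta(E_2)=0$. Each edge of $\partial E_1=\gamma-\partial E_2$ misses $U$, but belongs to a $2$-cell that meets $U$. Such a cell must meet $N_R(Z)$, so $\partial E_1$ lies in $N_{R+m}(Z)$. By (\ref{fill}), $\theta(\partial E_1)=0$ as well, and the claim follows.

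We now construct a loop that contradicts the claim. Two of our three components, say $A_i$ and $A_j$, are different from $U$. Choose $S\geq R$ so that $N_S(Z)$ contains the support of $\theta$. By Lemma \ref{deep}, there are deep components $D_i\subset A_i$ and $D_j\subset A_j$ of $G-N_S(Z)$, and some $t^p$ with $p>0$ preserves both. It then preserves $A_i$ and $A_j$ too. Let $\sigma$ be a path from $D_i$ to $D_j$ in $A_i\cup N_R(Z)\cup A_j$. If $q$ is a large multiple of $p$, then $t^q\sigma$ misses $L_0^-$, $t^{-q}\sigma$ misses $L_0^+$, and both miss the support of $\beta$. By (\ref{half}),
$$\theta(t^q\sigma)=j-i,\qquad\theta(t^{-q}\sigma)=0.$$
Join the initial points of these two paths within $D_i$, and their terminal points within $D_j$. The resulting loop misses $U$. As $\theta$ vanishes in $D_i$ and $D_j$, its value on this loop is $\pm(j-i)\neq0$, a contradiction. Hence $M_r(\xi)\subset N_{R_1+r}(Z)$.
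\end{proof}

We also need the following standard fact.

\begin{lem}\label{same}
Let $f\co G\to G'$ be a quasi-isometry, and let $H\leq G$ and $H'\leq G'$ satisfy $f(H)\sim H'$. Then $\tilde e(G,H)=\tilde e(G',H')$. If $H$ is two-ended, so is $H'$.
\end{lem}

\begin{proof}
A set $A'\subset G'$ satisfies $A'\prec H'$ if and only if $\bar f(A')\prec H$. For $B\subset G$, the neighborhood $N_\lambda(\partial B)$ contains both $\bar f(\partial(\bar f^{-1}B))$ and the symmetric difference of $B$ and $f^{-1}\bar f^{-1}B$. The same statements hold with the two groups exchanged. So taking preimages under $\bar f$ and $f$ induces mutually inverse linear maps between the spaces that define the numbers of coends.

Now let $H$ be two-ended, and choose maps $\varphi\co H\to H'$ and $\psi\co H'\to H$ at bounded distance from the restrictions of $f$ and $\bar f$. Then $\varphi\psi$ and $\psi\varphi$ move points by bounded amounts. Any two points of $H$ are joined by a sequence in $H$ with uniformly bounded steps. Applying $\varphi$ shows that the same holds in $H'$, so $H'$ is generated by its intersection with a ball. Because balls are finite, a set of pairs in $H$ or $H'$ has bounded distances in the ambient metric if and only if it does in the subgroup's own word metric. Hence $\varphi$ and $\psi$ are Lipschitz and quasi-inverse for the latter metrics, and $H'$ is two-ended.
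\end{proof}

\section{The invariance of their commensurizers}

We now describe commensurizers in terms of mobility sets, and deduce the main theorem. The first lemma is well known; see \cite{CM} or \cite{Vav}.

\begin{lem}\label{parallel}
For any $H\leq G$, we have $\Comm_G(H)=\{g\in G:gH\sim H\}$.
\end{lem}

\begin{proof}
For subgroups $H_1$ and $H_2$, each nonempty set $H_1\cap H_2x$ is a coset of $H_1\cap H_2$. So $H_1\prec H_2$ if and only if $H_1\cap H_2$ has finite index in $H_1$. Apply this, in both orders, to $H$ and $gHg^{-1}\sim gH$.
\end{proof}

For $H\leq G$, define
$$P_r(H)=\bigcup\,\{M_r(\eta):\eta\text{ is a class with }G_\eta\sim H\}.$$

\begin{prop}\label{comm}
Suppose that $G_\xi\sim H$ for some $\xi\in V_r(G)$. Then
$$\Comm_G(H)\subset P_r(H)\prec\Comm_G(H).$$
\end{prop}

\begin{proof}
Write $C=\Comm_G(H)$, and note that $G_{g\eta}=gG_\eta g^{-1}\sim gG_\eta$ for all $g$ and $\eta$. If $g\in C$, then $G_{g\xi}\sim gH\sim H$ and $g\in M_r(g\xi)$, so $g\in P_r(H)$.

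For each $x\in P_r(H)$, choose $\eta$ with $x\in M_r(\eta)$ and $G_\eta\sim H$, and label $x$ by the class $x^{-1}\eta$. This label belongs to the finite set $V_r(G)$, and $G_{x^{-1}\eta}\sim x^{-1}H$. If $x$ and $z$ have the same label, then $x^{-1}H\sim z^{-1}H$, so $x\in Cz$ by Lemma \ref{parallel}. Thus finitely many cosets $Cz$ cover $P_r(H)$.
\end{proof}

\begin{thm}\label{main}
Let $G$ and $G'$ be one-ended, finitely presented groups, and let $H\leq G$ be two-ended with $n$ coends, where $3\leq n\leq\infty$. For every $(\Lambda,K)$ quasi-isometry $f\co G\to G'$ there is a two-ended subgroup $H'\leq G'$ with $n$ coends such that $d_{Haus}(f(H),H')<\infty$ and
$$d_{Haus}\big(f(\Comm_G(H)),\Comm_{G'}(H')\big)<y+d(1,f(1)),$$
where $y=y(G,G',H,\Lambda,K)$ does not depend on $f$.
\end{thm}

\begin{proof}
Using Proposition \ref{key}, fix $r$ and $\xi\in V_r(G)$ with $G_\xi\sim H$.

Assume first that $f(1)=1$, and let $H'$ be the stabilizer of $f_*\xi$. By Lemma \ref{transport}, $f(H)\sim H'$ and $f_*\xi\in V_{r'}(G')$. By Lemma \ref{same}, $H'$ is two-ended and has $n$ coends. Lemma \ref{transport} also shows that $G_\eta\sim H$ implies $G'_{f_*\eta}\sim H'$, and likewise for $\bar f$. Hence
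$$f(P_r(H))\subset P_{r'}(H'),\qquad \bar f(P_{r'}(H'))\subset P_{r''}(H),$$
where $r'$ and $r''\geq r$ depend only on $G,G',\lambda$ and $r$. Write $C=\Comm_G(H)$ and $C'=\Comm_{G'}(H')$. Proposition \ref{comm} gives
$$f(C)\subset P_{r'}(H')\subset N_a(C'),\qquad \bar f(C')\subset P_{r''}(H)\subset N_b(C)$$
for some $a=a(G',H',r')$ and $b=b(G,H,r'')$. Therefore
$$d_{Haus}(f(C),C')\leq\max\{a,\lambda b+\lambda\}.$$
Since $V_{r'}(G')$ is finite, only finitely many subgroups $H'$ arise as $f$ varies. So a single constant $y=y(G,G',H,\Lambda,K)$ exceeds all of these bounds.

In general, put $g=f(1)$ and apply the above to $g^{-1}f$, obtaining $H'$ and $C'$. The subgroup $gH'g^{-1}$ is then as required, because $d_{Haus}(f(C),gC')<y$ and $d_{Haus}(gC',gC'g^{-1})\leq d(1,g)$.
\end{proof}

\appendix
\section{Appendix}

This appendix shows that the bound in Theorem \ref{main} has to involve both $f(1)$ and $G'$, however $H'$ is chosen.

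\begin{prop}
There are a one-ended, finitely presented group $G$ and an infinite cyclic subgroup $H$ with infinitely many coends such that $C=\Comm_G(H)$ has the following properties, for every integer $k\geq1$.
\begin{enumerate}
\item Some left translation $f$ of $G$ satisfies $d_{Haus}(f(C),\Comm_G(H'))\geq k$ for all $H'\leq G$.
\item There are a one-ended, finitely presented group $G_k$ and a $(1,1)$ quasi-isometry $f\co G\to G_k$ with $f(1)=1$, such that $d_{Haus}(f(C),\Comm_{G_k}(H'))\geq k$ for all two-ended $H'\leq G_k$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em The group $G$.} Let $E$ be the free group $F(b,u)$, and let $Q=F(a,s)\times E$. Let $Q$ act on the set $E$, with the second factor acting by left multiplication, and with $a\cdot w=w$ and $s\cdot w=wu$. The stabilizer of $1$ is $P=\langle a,su^{-1}\rangle$. The setwise stabilizer $P_0$ of $\{1,b\}$ fixes both points, and is freely generated by the elements $a_j=s^{-j}as^j$, $j\in\Z$.

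Let $\Omega=E\times\Z/2$, and let $J$ be the group of all functions $E\to\Z/2$. Then $J\rtimes Q$ acts on $\Omega$, with $Q$ acting on the first coordinate and $\kappa\in J$ sending $(w,\epsilon)$ to $(w,\epsilon+\kappa(w))$. Form a multiple HNN extension $W$ of the free group $F(\Omega)$ as follows. For each $q\in Q$, and all $v_1,v_2\in\Omega$ lying over $q\cdot1$ and $q\cdot b$ respectively, add a stable letter $z(q,v_1,v_2)$ that commutes with $v_1v_2$. The group $J\rtimes Q$ acts on $W$ by permuting the generators, and $W\rtimes(J\rtimes Q)$ acts on the Bass--Serre tree $T$ of $W$. Put
$$G=W\rtimes Q,\qquad x_1=(1,0),\qquad x_2=(b,0),\qquad H=\langle x_1x_2\rangle.$$

The group $G$ is obtained from $F(\Omega)\rtimes Q=Q*_P(P\times F_2)$ by amalgamating four copies of $\Z^2$ along infinite cyclic subgroups. So it is finitely presented and one-ended. The subgroup $H$ is centralized by $P_0$ and by the letters $z_p=z(p,x_1,x_2)$, $p\in P_0$. The edges that these letters define at the base vertex of $T$ have stabilizer $H$ in $G$, and they cut off infinitely many disjoint unbounded half-trees. Hence $\tilde e(G,H)=\infty$.

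Suppose that $wg$ commensurizes $H$, where $w\in W$ and $g\in J\rtimes Q$. Abelianizing $W$ shows that $g$ preserves $\{x_1,x_2\}$. Consequently
\begin{equation}\label{fixes}
\text{$g$ projects into $P_0$, and fixes $x_1$ and $x_2$.}
\end{equation}
In particular $C$ has infinite index in $G$, so some left translate of $C$ misses $N_k(1)$. Since every subgroup contains $1$, this proves (1).

\medskip
{\em The groups $G_k$.} Let $J_k\leq J$ consist of the functions that depend only on the exponent sum of $u$ modulo $2k$. This subgroup is finite and $Q$-invariant. Define $\alpha\in J$ by letting $\alpha(w)$ count, modulo $2$, the letters $b^{\pm1}$ in $w$ to the right of which $u$ has exponent sum $k$ modulo $2k$. Then $\alpha(uw)=\alpha(w)$, and the function $w\mapsto\alpha(bw)-\alpha(w)$ is in $J_k$. So $\alpha a$ commutes with $b$ and $u$ modulo $J_k$. It follows that
$$Q_k=\langle J_k,\alpha a,s,b,u\rangle\leq J\rtimes Q$$
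maps onto $Q$ with kernel exactly $J_k$. Put $G_k=W\rtimes Q_k$.

Let $\Sigma$ consist of the two elements of $\Omega$ over $1$ and the four letters $z(1,v_1,v_2)$. Generate $G$ by $\Sigma\cup\{a,s,b,u\}$, and generate $G_k$ by $\Sigma$ together with the preimage of $\{1,a,s,b,u\}$ in $Q_k$. Define a map of sets $\pi\co G_k\to G$ by $\pi(wg)=w\bar g$, where $w\in W$ and $\bar g$ is the image in $Q$ of $g\in Q_k$. Because $J$ preserves $\Sigma$, the map $\pi$ is $1$-Lipschitz, and a path in $G$ lifts from any point over its initial vertex. The fibers of $\pi$ have diameter $1$. Thus any section $f$ of $\pi$ is a $(1,1)$ quasi-isometry, and $G_k$ is one-ended and finitely presented. We choose $f$ to be the identity on $W$.

Let $H'\leq G_k$ be two-ended. In proving (2) we may assume that $f(C)\sim\Comm_{G_k}(H')$, so that a nontrivial power of each $z_p$ commensurizes $H'$. Let $h\in H'$ have infinite order. If $h$ had an axis in $T$, it would be the axis of every $z_p$, whereas these axes are distinct. So $h$ fixes a vertex $v$. A nontrivial power of $h$ then also fixes $z_1^jv$ for some $j>0$, and hence fixes an edge of the axis of $z_1$. The stabilizer of this edge in $G_k$ contains $H$ with finite index. So $H'$ is commensurable with $H$, and $\Comm_{G_k}(H')=\Comm_{G_k}(H)$.

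For $g\in Q_k$ lying over $P_0$, count modulo $2$ how many of $x_1,x_2$ are moved by $g$. This is a homomorphism that vanishes on $J_k$, so it descends to $\chi\co P_0\to\Z/2$. Using the lift $s^{-j}(\alpha a)s^j$ of $a_j$, we find that $\chi(a_j)=\alpha(u^j)+\alpha(bu^j)$, which is $1$ exactly when $j\equiv k\pmod{2k}$. An element of $P_0$ of length less than $k$ in $Q$ is a product of elements $a_j^{\pm1}$ with $|j|<k$, and so lies in $\ker\chi$. As $\chi(a_k)=1$, it follows that $d_Q(a_k,\ker\chi)\geq k$.

Finally, the projection $G_k\to Q$ is $1$-Lipschitz. It sends $f(a_k)\in f(C)$ to $a_k$, and by (\ref{fixes}) it sends $\Comm_{G_k}(H)$ into $\ker\chi$. This proves (2).
\end{proof}

\end{document}
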